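# A short proof that steady barotropic viscous flows of finite mass are at rest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Feireisl and Yang proved that a steady weak solution of the barotropic Navier–Stokes system with a potential force, bounded density and finite mass has zero velocity, on any domain in $\mathbb R^3$. Their proof invokes the DiPerna–Lions theory of renormalized solutions. We give a self-contained one-page proof, under weaker hypotheses, that uses neither renormalized solutions nor strong convergence of commutators. We then give short proofs of the six companion theorems of their paper.

## 1. Introduction

Consider the system
$$\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+\lambda\nabla\operatorname{div}u+\rho\nabla G$$
in a domain $\Omega\subset\mathbb R^3$, with $u=0$ on $\partial\Omega$. Here $\mu>0$ and $\lambda=\mu/3+\eta$ with $\eta\ge0$. Throughout, $G\in W^{1,1}_{\rm loc}(\Omega)$ and
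$$p\in C[0,\infty),\qquad p\ge0,\qquad p(0)=0.$$

Let $D_0^{1,q}(\Omega)$ be the completion of $C_c^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_q$, and put
$$\langle u,v\rangle=\int\big(\mu\nabla u:\nabla v+\lambda\operatorname{div}u\,\operatorname{div}v\big).$$
As in [CFY], a *weak solution* is a pair $\rho\ge0$, $u\in D_0^{1,2}(\Omega;\mathbb R^3)$, with $\rho u\in L^1_{\rm loc}(\overline\Omega)$ and $\rho,\ \rho|u|^2,\ p(\rho),\ \rho\nabla G\in L^1_{\rm loc}(\Omega)$, such that
$$\int_\Omega\rho u\cdot\nabla\phi=0\qquad\text{for all }\phi\in C_c^\infty(\mathbb R^3),\tag{1}$$
$$\langle u,v\rangle=\int_\Omega\big(\rho u\otimes u:\nabla v+p(\rho)\operatorname{div}v+\rho\nabla G\cdot v\big)\qquad\text{for all }v\in C_c^\infty(\Omega;\mathbb R^3).\tag{2}$$
In [CFY] the left side of (2) is written with the Newtonian stress tensor. The two forms agree after integration by parts.

The main theorem of Cho, Feireisl and Yang is the following.

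**Theorem** ([CFY, Theorem 1]). *Assume $p(t)\le C\sqrt t$ for $t<1$. Assume $G\in D_0^{1,q}(\Omega)$ with $6/5\le q<\infty$, or $G\in W^{1,\infty}(\Omega)$. Then every weak solution with $\rho\in L^1\cap L^\infty(\Omega)$ has $u=0$.*

These hypotheses give $p(\rho)^2\le C\rho\in L^1$, so the theorem is a special case of the next one.

**Theorem A.** *Let $\Omega\subset\mathbb R^3$ be any domain, and let $(\rho,u)$ be a weak solution with*
$$\rho\in L^{6/5}\cap L^\infty(\Omega),\qquad p(\rho)\in L^2(\Omega),\qquad \nabla G\in L^q(\Omega)\ \text{ for some }\tfrac65\le q\le\infty.$$
*Then $u=0$.*

Here $G$ need not be bounded or vanish on the boundary. For example, uniform gravity in a half-space is allowed.

### Previous work

Liouville theorems for smooth, unforced solutions in the whole space are due to Chae [Ch], Li and Yu [LY], Li and Niu [LN], and Jiu, Tan and Yan [JTY], among others. They impose extra conditions on the velocity and do not cover weak solutions or general domains.

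The only earlier proof of the theorem above that I know is in [CFY, §4.1]. Like the proof below, it tests the momentum equation with $u$. The difficulty is to show that $\int p(\rho)\operatorname{div}u=0$ when $\rho$ has no regularity. For this, [CFY] cites the DiPerna–Lions theory [DL]. Written out, that route has four stages:

1. Bound the commutator of mollification and transport.
2. Prove that the commutator converges strongly.
3. Derive the renormalized continuity equation.
4. Remove a spatial cut-off from that equation.

The force term needs one more fact: $G$ must be admissible in (1). For $G\in W^{1,\infty}(\Omega)$ this is asserted in [CFY] without proof. On a general domain it does not follow from density, since $G$ may jump across a slit.

### What is new

The proof in Section 2 keeps stage 1, which takes two lines, and drops stages 2–4. If $\rho_\varepsilon$ is the mollified density, stage 1 says that $\operatorname{div}(\rho_\varepsilon u)$ is bounded in $L^2$. It therefore tends *weakly* to zero. Pairing it with a truncated enthalpy shows that the pressure does no work. Pairing it with a truncated potential shows that the force does no work, on any domain.

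Section 2 is the whole proof of the main theorem, and it uses only basic facts about Lebesgue and Sobolev spaces. The bound in stage 1 goes back to Friedrichs [Fr] and DiPerna–Lions [DL]. Pairing weak with strong convergence is a standard device. The point here is that these two suffice.

Section 3 proves Theorems 2–7 of [CFY]. There a single truncated test function replaces the iterations in the three propositions and three corollaries of [CFY, §4.4].

**Notation.** Let $\omega_\varepsilon(x)=\varepsilon^{-3}\omega(x/\varepsilon)$ be a standard radial mollifier, and put $\rho_\varepsilon=\rho*\omega_\varepsilon$. Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R(x)=\chi(x/R)$.

## 2. Proof of Theorem A

Extend $\rho$ and $u$ by zero to $\mathbb R^3$. Choose $v_n\in C_c^\infty(\Omega;\mathbb R^3)$ with $\nabla v_n\to\nabla u$ in $L^2$. By Sobolev's inequality, $v_n\to u$ in $L^6$. By Hölder's inequality, $\rho u\in L^1\cap L^3$ and $\rho\nabla G\in L^{6/5}$.

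**Step 1: the energy identity.** Take $v=v_n$ in (2), and subtract (1) with $\phi=\frac12|v_n|^2$. The convective term becomes
$$\int\rho\,\big((u\cdot\nabla)v_n\big)\cdot(u-v_n),$$
whose modulus is at most $\|\rho u\|_3\|\nabla v_n\|_2\|u-v_n\|_6\to0$. Hence
$$\mu\|\nabla u\|_2^2\le\langle u,u\rangle=\int_\Omega p(\rho)\operatorname{div}u+\int_\Omega\rho u\cdot\nabla G.\tag{3}$$
We show that both integrals vanish.

**Step 2: a weak limit.** Equation (1) with $\phi=\omega_\varepsilon(x-\cdot)$ gives
$$u(x)\cdot\nabla\rho_\varepsilon(x)=\int\rho(x-z)\,\big(u(x)-u(x-z)\big)\cdot\nabla\omega_\varepsilon(z)\,dz.\tag{4}$$
We have $\|u-u(\cdot-z)\|_2\le|z|\,\|\nabla u\|_2$, and $\int|z||\nabla\omega_\varepsilon|\,dz$ does not depend on $\varepsilon$. So Minkowski's inequality gives $\|u\cdot\nabla\rho_\varepsilon\|_2\le C\|\rho\|_\infty\|\nabla u\|_2$.

Thus $\operatorname{div}(\rho_\varepsilon u)=u\cdot\nabla\rho_\varepsilon+\rho_\varepsilon\operatorname{div}u$ is bounded in $L^2$. It tends to $\operatorname{div}(\rho u)=0$ in distributions, because $\rho_\varepsilon u\to\rho u$ in $L^6$ by dominated convergence. Therefore it tends to $0$ weakly in $L^2$.

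Consequently, if functions $\psi_\varepsilon\in W^{1,6/5}\cap L^2(\Omega)$ converge strongly in $L^2(\Omega)$, then
$$\int_\Omega\rho_\varepsilon u\cdot\nabla\psi_\varepsilon=-\int_\Omega\psi_\varepsilon\operatorname{div}(\rho_\varepsilon u)\longrightarrow0.\tag{5}$$
The integration by parts holds with $v_n$ in place of $u$, and it passes to the limit $n\to\infty$ because $\rho_\varepsilon\in W^{1,\infty}$.

**Step 3: the pressure.** Let $f\in C_c^\infty(0,\infty)$ and $h(t)=\int_0^tf'(\tau)\,d\tau/\tau$. Both functions vanish near $0$, and $\rho_\varepsilon(x)\to0$ as $|x|\to\infty$. So $f(\rho_\varepsilon)$ and $h(\rho_\varepsilon)$ lie in $C_c^\infty(\mathbb R^3)$. They converge in $L^2$ to $f(\rho)$ and $h(\rho)$, since $f$ and $h$ are Lipschitz.

As $\nabla f(\rho_\varepsilon)=\rho_\varepsilon\nabla h(\rho_\varepsilon)$, formula (5) gives
$$\int f(\rho)\operatorname{div}u=\lim_{\varepsilon\to0}\int f(\rho_\varepsilon)\operatorname{div}u=-\lim_{\varepsilon\to0}\int\rho_\varepsilon u\cdot\nabla h(\rho_\varepsilon)=0.$$
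Now choose $f_n\in C_c^\infty(0,\infty)$ with $0\le f_n\le p$ and $f_n\to p$ pointwise. For instance, mollify $(p-\frac1n)_+\mathbf 1_{[1/n,n]}$ at a small enough scale. Since $p(\rho)\in L^2$, dominated convergence gives $\int p(\rho)\operatorname{div}u=0$.

**Step 4: the force.** Put $G_k=\chi_k\max(-k,\min(G,k))$. This function is bounded, has bounded support, and satisfies $|\nabla G_k|\le|\nabla G|+\|\nabla\chi\|_\infty$. So (5) applies with $\psi_\varepsilon=G_k$, and gives $\int_\Omega\rho u\cdot\nabla G_k=0$.

As $k\to\infty$, we have $\nabla G_k\to\nabla G$ a.e. Since $\rho|u|(1+|\nabla G|)\in L^1$, dominated convergence gives $\int_\Omega\rho u\cdot\nabla G=0$.

By (3), $\nabla u=0$. Since $u\in L^6(\mathbb R^3)$, we conclude that $u=0$. ∎

## 3. The companion theorems

### 3.1. Finite energy

The following is [CFY, Theorem 2], without its assumptions that $p$ is $C^1$ and monotone.

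**Theorem B.** *Let $P(0)=0$ and $tP'(t)-P(t)=p(t)$ for $t>0$. Assume that, for some $\gamma>1$,*
$$\liminf_{t\to0^+}\frac{P(t)}{p(t)}>0,\qquad\liminf_{t\to0^+}\frac{p(t)}{t^\gamma}>0.$$
*Assume either that $G\in D_0^{1,q}(\Omega)$ with $q<\infty$ and $0\le\frac56-\frac1q\le\frac1\gamma$, or that $\gamma\le\frac65$ and $G\in W^{1,\infty}(\Omega)$. Then every weak solution with $\rho\in L^\infty$ and $\int_\Omega\big(\frac12\rho|u|^2+P(\rho)\big)<\infty$ has $u=0$.*

*Proof.* The function $P(t)/t$ is nondecreasing, and it is positive near $0$. So $P>0$ on $(0,\infty)$, and $t^\gamma+p(t)\le CP(t)$ on $[0,\|\rho\|_\infty]$. Hence $\rho\in L^\gamma\cap L^\infty$ and $p(\rho)\in L^2$. If $\gamma\le6/5$, Theorem A applies.

Otherwise, $\rho\in L^s$ for $\frac1s=\frac56-\frac1q$. Thus $\rho\nabla G\in L^{6/5}$ and $\rho u\in L^{q'}$, and (1) gives $\int\rho u\cdot\nabla G=0$ by density. Also $\rho u\in L^2\cap L^6\subset L^3$, so Steps 1 and 2 are unchanged.

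In Step 3, $f(\rho_\varepsilon)$ and $h(\rho_\varepsilon)$ converge in $L^{\max(2,\gamma)}$. By Chebyshev's inequality they vanish outside sets of uniformly bounded measure, so they still converge in $L^2$. Hence both integrals in (3) vanish. ∎

### 3.2. A local form of Step 3

From now on $\Omega=\mathbb R^3$.

**Lemma.** *Let $u\in W^{1,2}_{\rm loc}$ and $\rho\ge0$ satisfy (1). Assume one of the following:*

- *$\rho\in L^\infty$, and $f,h$ are as in Step 3;*
- *$\rho\in L^{2\gamma}_{\rm loc}$ with $\gamma\ge3$, and $f(t)=t^\gamma$, $h(t)=\frac{\gamma}{\gamma-1}t^{\gamma-1}$.*

*Then for every $\zeta\in C_c^\infty(\mathbb R^3)$,*
$$\int f(\rho)\operatorname{div}(\zeta u)=\int h(\rho)\,\rho u\cdot\nabla\zeta.\tag{6}$$

*Proof.* Since $\nabla f(\rho_\varepsilon)=\rho_\varepsilon\nabla h(\rho_\varepsilon)$, two integrations by parts give
$$\int f(\rho_\varepsilon)\operatorname{div}(\zeta u)=\int h(\rho_\varepsilon)\rho_\varepsilon u\cdot\nabla\zeta+\int\zeta\,h(\rho_\varepsilon)\operatorname{div}(\rho_\varepsilon u).$$
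Put $r=2$ in the first case and $r=\frac{2\gamma}{\gamma+1}$ in the second. By (4) and Hölder's inequality, $\operatorname{div}(\rho_\varepsilon u)$ is bounded in $L^r_{\rm loc}$, so it tends weakly to $0$ there. Also $h(\rho_\varepsilon)\to h(\rho)$ in $L^{r'}_{\rm loc}$. Hence the last integral tends to $0$. The other two converge because $f(\rho_\varepsilon)\to f(\rho)$ and $\rho_\varepsilon h(\rho_\varepsilon)\to\rho h(\rho)$ in $L^2_{\rm loc}$. ∎

### 3.3. Bounded very weak solutions

The next result contains [CFY, Theorem 3]. The proof there uses $p(\rho)\in L^1$. Here the required integrability of the pressure is derived from the equations.

**Theorem C.** *Let $0\le\rho\in L^1\cap L^\infty(\mathbb R^3)$ and $u\in L^\infty(\mathbb R^3)$ solve the system in distributions, with $\nabla G\in L^q$ for some $6/5\le q\le\infty$.*

1. *If $G=0$, then $u$ is a constant $u_\infty$, and either $u_\infty=0$ or $\rho=0$.*
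2. *If $\operatorname{ess\,lim\,sup}_{|x|\to\infty}|u(x)|=0$, then $u=0$.*

*Proof.* Put $\nu=\mu+\lambda$. By the Riesz representation theorem there is $w\in D_0^{1,2}$ with
$$\langle w,v\rangle=\int\big(\rho u\otimes u:\nabla v+\rho\nabla G\cdot v\big)\qquad\text{for all }v\in D_0^{1,2}.\tag{7}$$
Then $U=u-w$ solves $\mu\Delta U+\lambda\nabla\operatorname{div}U=\nabla p(\rho)$. So $\operatorname{curl}U$ and $\nu\operatorname{div}U-p(\rho)$ are harmonic, and each equals its convolution with $\omega_R$.

These convolutions tend to $0$ as $R\to\infty$, because $U\in L^\infty+L^6$ and $p(\rho)\le\delta+C_\delta\rho$ for every $\delta>0$. Hence
$$\operatorname{curl}u=\operatorname{curl}w,\qquad\nu\operatorname{div}u=p(\rho)+\nu\operatorname{div}w.$$
In particular $\chi_Ru$ has divergence and curl in $L^2$, so $u\in W^{1,2}_{\rm loc}$ by Plancherel's theorem.

Apply (6) with $\zeta=\chi_R$ and the functions $f_n$ of Step 3. We have $f_n(\rho)\in L^1\cap L^\infty$, $\rho u\in L^1$ and $\operatorname{div}u\in L^\infty+L^2$. Letting $R\to\infty$ therefore gives $\int f_n(\rho)\operatorname{div}u=0$. Consequently
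$$\|f_n(\rho)\|_2^2\le\int f_n(\rho)\,p(\rho)=-\nu\int f_n(\rho)\operatorname{div}w\le\nu\|f_n(\rho)\|_2\|\operatorname{div}w\|_2.$$
By Fatou's lemma $p(\rho)\in L^2$. Then $\operatorname{div}u\in L^2$, and $\int p(\rho)\operatorname{div}u=0$ by dominated convergence.

Now redefine $w$ by adding $\int p(\rho)\operatorname{div}v$ to the right side of (7). The same argument gives $\operatorname{div}U=0$ and $\Delta U=0$. So $\nabla U=U*\nabla\omega_R\to0$, and $u=u_\infty+w$ for a constant $u_\infty$.

In case 2 we have $u_\infty=0$, since $w\in L^6$, and Theorem A applies.

In case 1, repeat Step 1 with $v_n\to w$ and $\phi=\frac12|v_n|^2+u_\infty\cdot v_n$. This gives $\langle w,w\rangle=\int p(\rho)\operatorname{div}u=0$, so $u=u_\infty$. Finally, take $\phi=\chi_R(x)\,u_\infty\cdot x$ in (1) and let $R\to\infty$. This gives $|u_\infty|^2\int\rho=0$. ∎

### 3.4. Unbounded densities

Let $A_R=\{R<|x|<2R\}$. By Hölder's inequality, $R^{-1}\|u\|_{L^2(A_R)}\le C\|u\|_6$.

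**Theorem D.** *Let $(\rho,u)$ be a weak solution in $\mathbb R^3$ with $p(\rho)=\rho^\gamma$. Let $3\le s\le\gamma$, $\frac1q+\frac1s=\frac56$ and $G\in D_0^{1,q}(\mathbb R^3)$. Then $u=0$ in each of the following cases.*

*(i) $\rho\in L^s$ and $\rho|u|^2\in L^2$.*

*(ii) $s=\gamma$, $\|\rho\|_{L^\gamma(A_R)}=O(R^\alpha)$ for some $\alpha\ge0$, and*
$$\liminf_{R\to\infty}R^{a-1}\|u\|_{L^2(A_R)}<\infty,\qquad\text{where }a=\alpha+\Big(\frac12-\frac3\gamma\Big)_+.$$

The proof uses Bogovskii's operator [Ga, §III.3]. On a bounded Lipschitz domain $D$, this is a linear map $\mathcal B$ with the following property. For every $1<r<\infty$ and every $g\in L^r(D)$ of mean zero,
$$\mathcal Bg\in W_0^{1,r}(D),\qquad\operatorname{div}\mathcal Bg=g,\qquad\|\nabla\mathcal Bg\|_r\le C_r\|g\|_r.$$
The constants are invariant under dilation of $D$. Estimating the pressure by inverting the divergence is classical [Li, NS] and is also the method of [CFY]. The subtraction of a constant from the enthalpy in part (b) is adapted from [LY].

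*Proof.* Write $p$ for $\rho^\gamma$, and let a bar denote the mean over the domain in use. Since $p\in L^1_{\rm loc}$, we have $\rho|u|^2\in L^{3/2}_{\rm loc}$ and $\rho\nabla G\in L^{6/5}_{\rm loc}$. By Sobolev's inequality, $G\in L^{q^*}$ with $\frac1{q^*}=\frac12-\frac1s$.

**(a) The pressure lies in $L^2_{\rm loc}$.** On a ball $D$, for $M>0$, put
$$T=\min(p,M),\qquad I=\int_DpT<\infty,\qquad v=\mathcal B(T-\overline T).$$
Then $\|\nabla v\|_2\le CI^{1/2}$ and $\|\nabla v\|_3\le C(MI)^{1/3}$. Since $\operatorname{div}v$ is bounded, mollification shows that $v$, extended by zero, is admissible in (2). As $\overline T\le\overline p$, we obtain
$$I\le\overline p\int_Dp+CI^{1/2}+\int_D\rho|u|^2|\nabla v|.$$
Because $\gamma\ge3$, we have $\rho\le1+p^{1/3}\le1+T^{1/3}+(pT/M)^{1/3}$. By Hölder's inequality, the last integral is therefore at most
$$\|u\|_6^2\Big((C+I^{1/6})\|\nabla v\|_2+(I/M)^{1/3}\|\nabla v\|_3\Big)\le C(1+I^{2/3}).$$
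So $I\le C(1+I^{2/3})$ with $C$ independent of $M$. Letting $M\to\infty$ gives $p\in L^2(D)$.

**(b) An energy estimate.** From here on, norms are taken over $A_R$ with $R\ge1$. Put
$$N(R)=\|\nabla u\|_2+\big\|\rho|u|^2\big\|_2+\|\rho\|_s\big(\|\nabla G\|_q+\|G\|_{q^*}\big).$$
By (a), $\rho\in L^{2\gamma}_{\rm loc}\subset L^6_{\rm loc}$. So (2) holds for all compactly supported $v\in W^{1,2}$. Taking $v=\mathcal B(p-\overline p)$ on $A_R$ gives
$$\|p-\overline p\|_2\le CN(R).\tag{8}$$

Next take $v=\chi_Ru$ in (2), and use (6) for the pressure term. For any constant $c$, subtract (1) with $\phi=\chi_R(\frac12|u|^2+G+c)$. This $\phi$ lies in $W^{1,3/2}+W^{1,q}$, and it is admissible because $\rho u\in L^3_{\rm loc}\cap L^{q'}_{\rm loc}$. The result is
$$\langle u,\chi_Ru\rangle=\int\Big(\tfrac12|u|^2+\tfrac\gamma{\gamma-1}\rho^{\gamma-1}-c-G\Big)\rho u\cdot\nabla\chi_R.$$
Choose $c=\frac\gamma{\gamma-1}b^{\gamma-1}$, where $b^\gamma=\overline p$. Considering $\rho\ge b$ and $\rho\le b$ separately shows that
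$$\rho\,|\rho^{\gamma-1}-b^{\gamma-1}|\le|p-\overline p|.$$
So (8) and Hölder's inequality give
$$\int_{B_R}|\nabla u|^2\le C\,N(R)\,R^{-1}\|u\|_2.\tag{9}$$

**(c) Conclusion.** The norms $\|\nabla u\|_2$, $\|u\|_6$, $\|\nabla G\|_q$ and $\|G\|_{q^*}$ over $A_R$ tend to $0$ as $R\to\infty$. In case (i) it follows that $N(R)\to0$, and (9) gives $u=0$.

In case (ii) it suffices to prove $\|\rho\|_6=O(R^a)$. Indeed, then $N(R)=o(R^a)$, and the right side of (9) tends to $0$ along a sequence.

For $\gamma\ge6$, this bound is Hölder's inequality. For $3\le\gamma<6$, use $\|\overline p\|_2\le\|\rho\|_\gamma^\gamma$ and (8) to get
$$\|\rho\|_6\le\|\rho\|_\gamma+\|p\|_2^{1/\gamma}\le2\|\rho\|_\gamma+1+CN(R)\le CR^\alpha+C\|u\|_6^2\|\rho\|_6.$$
The left side is finite by (a). For large $R$ it absorbs the last term. ∎

**Deduction of Theorems 4–7 of [CFY].**

*Theorem 5* assumes $6\le s\le\gamma$ and $\rho\in L^6\cap L^\gamma$. Then $\rho\in L^s$ and $\rho|u|^2\in L^2$, so (i) applies.

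*Theorem 6* assumes $s=\gamma\ge6$, $\rho\in L^\gamma$ and $\rho|u|^2\in L^1$. Then $\rho|u|^2\in L^1\cap L^{3\gamma/(\gamma+3)}\subset L^2$, so (i) applies.

*Theorem 7* assumes $3\le s=\gamma<6$ and $\rho\in L^\gamma$. This is (ii) with $\alpha=a=0$.

*Theorem 4* assumes $s=\gamma\ge3$, $\|\rho\|_{L^\gamma(B_R)}=O(R^\alpha)$ with $0\le\alpha\le\frac5{2\gamma}$, and $\liminf R^{-g}\|u\|_{L^\beta(A_R)}<\infty$ for some $1\le\beta\le2$. Put $\theta=\frac{2\beta}{6-\beta}$. The exponent $g$ of [CFY] is given by
$$\theta g=\min\Big\{1-\kappa,\ \frac{2(\gamma-\kappa)}{3(\gamma-1)}\Big\},$$
where $\kappa$, which is $\gamma f(\alpha,\gamma)$ in their notation, equals
$$\max\Big\{\alpha\gamma-\frac32,\ \alpha+\frac12-\frac3\gamma\Big\}\quad(\gamma\ge6),\qquad\max\Big\{\alpha\gamma-\frac32,\ \alpha,\ \frac{2\alpha+1}{2\gamma}\Big\}\quad(3<\gamma<6).$$
In both ranges $\kappa\ge a$. At $\gamma=3$ the exponent is left undefined in [CFY], but their formulas for $\gamma>3$ and for $\gamma<3$ both give $\kappa\ge\alpha=a$ there.

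Thus $\theta g\le1-a$. By interpolation, along a sequence $R\to\infty$,
$$\|u\|_{L^2(A_R)}\le\|u\|_{L^\beta(A_R)}^\theta\|u\|_{L^6(A_R)}^{1-\theta}\le CR^{1-a}.$$
So (ii) applies.
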